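\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Attracting surfaces with a totally disconnected wild set]{The attracting surfaces in $\R^3$ whose set of wild points is totally disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subseteq\R^3$ be a closed connected surface whose set $W$ of wild points is totally disconnected. We determine exactly when $S$ is an attractor for a homeomorphism of $\R^3$. The set $W$ must be finite, and each side of $S$ must be obtained from a tame one by inserting finitely many self-similar feelers in disjoint balls. The only exception is that a side of a sphere with a single wild point may be arbitrary. These conditions are also sufficient. For an arbitrary attracting surface we give a sharp bound on the number of points near which $W$ is totally disconnected. We never assume that $S$ bounds a $3$--manifold.
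\end{abstract}

\maketitle

\section*{Introduction}

The realizability problem asks which compact subsets of $\R^3$ are attractors of a dynamical system. For flows there is a topological answer \cite{gunthersegal,sg-strange}. For homeomorphisms the problem is open, although it has been solved for some classes of compacta, such as knotted toroidal sets \cite{barge-sg}. Closed surfaces are a natural test case, because the tame ones are always attractors and so any obstruction has to come from wildness.

S\'anchez-Gabites \cite{sg-arcs} introduced a number $r(K)$ that is finite for attractors and used it to rule out the horned sphere of Alexander. Ortega and S\'anchez-Gabites \cite{ortega-sg} ruled out the sphere of Antoine by means of the fundamental group. The closest result to ours is the main theorem of \cite{sg-wild}: if an attracting surface bounds a $3$--manifold and its set of wild points is totally disconnected, then some homeomorphism of $\R^3$ carries that set into a straight line. That paper asks whether the first hypothesis can be removed, and whether one theorem can account for the examples of both Antoine and Alexander.

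We answer both questions by showing that the set of wild points is in fact finite (Theorem \ref{thm:finite}). Finiteness is far from sufficient, however. Our main result (Theorem \ref{thm:main}) is a necessary and sufficient condition, which solves the realizability problem for connected surfaces with a totally disconnected wild set.

Several ingredients have a history. The proof of Theorem \ref{thm:finite} is a count of genus in the classical tradition. The case of a sphere whose sides are open $3$--cells goes back to Burgess \cite{burgess64}. Daverman \cite{daverman} bounded the number of nonpiercing points of a crumpled cube whose interior is a monotone union of cubes with $n$ holes. Taylor and Rosen \cite{taylor-rosen} obtained an exact formula for the genus of the approximations to a surface with finitely many wild points; we recover it, in the form we need, as equation \eqref{eq:TR}. Self-similar feelers are modelled on an arc of Fox and Artin \cite{foxartin} and appear in dynamics in the work of Pixton \cite{pixton} and of Bonatti and Grines \cite{bonatti-grines}. Kneser--Haken finiteness was applied to the realizability problem by Barge and S\'anchez-Gabites \cite{barge-sg}. The main new point here is a rigidity phenomenon: whatever the dynamics on the surface may be, attraction forces the wild points to be self-similar and to be split off from the rest of the surface by disks.

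\section{Statement of results}\label{sec:statement}

An \emph{attractor} for a homeomorphism $f$ is a compact set $K=f(K)$ with a compact neighbourhood $N$ such that every neighbourhood of $K$ contains $f^n(N)$ for all large $n$. This property depends only on the behaviour of $f$ near $K$ and is inherited by the positive powers of $f$. A point that is an attractor is a \emph{sink}. Following \cite{sg-arcs}, $r(K)$ is the least $r$ such that $K\subseteq \R^3$ has arbitrarily small polyhedral manifold neighbourhoods $N$ with $\rk H_1(N;\Z_2)\le r$, or $\infty$ if there is no such $r$. Topological manifold neighbourhoods give the same number. Attractors have $r(K)<\infty$ \cite[Theorem 13]{sg-arcs}.

Throughout, $S\subseteq\R^3\subseteq\Sp^3$ is a closed connected surface of genus $g$, and $W$ is its set of \emph{wild points}, those at which it is not locally flat. The \emph{sides} of $S$ are the two components $U$ and $V$ of $\Sp^3-S$. We write $W_U$ for the closed set of points of $S$ at which $\bar U$ fails to be a manifold with boundary, and similarly $W_V$. The collaring theorem \cite{brown} gives $W=W_U\cup W_V$.

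Our first theorem makes no assumption on $W$.

\begin{theorem}\label{thm:finite}
Suppose that $S$ is an attractor for a homeomorphism or, more generally, that $r(S)<\infty$. Let $I$ be the set of points of $W$ that have a totally disconnected neighbourhood in $W$. Then
\[
\#I\le r(S)-2g\quad\text{if } g\ge1,\qquad \#I\le\max\{2,\,r(S)+1\}\quad\text{if } g=0.
\]
In particular, if $W$ is totally disconnected then it is finite.
\end{theorem}

To state the characterization we need a model for the wild points. Let $\mu(x):=x/2$, regarded as a homeomorphism of $\Sp^3$, and let $\D^2\subseteq\R^2$ be the closed unit disk.

\begin{definition}\label{def:feeler}
Let $e:\R^2\times\R\to\R^3-\{0\}$ be an embedding such that $e(z,s+1)=\mu(e(z,s))$. The $3$--cell
\[
Q:=e(\D^2\times[0,\infty))\cup\{0\}
\]
is a \emph{self-similar feeler}. Its \emph{tip} is $0$ and its \emph{exterior} is $\Sp^3-\Int Q$.

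A side $U$ of $S$ is \emph{self-similar} if $\bar U$ is a boundary connected sum of a compact $3$--manifold with finitely many (possibly zero) exteriors of self-similar feelers. That is, $\bar U=C_0\cup Z_1\cup\dots\cup Z_m$, where $C_0$ is a compact $3$--manifold, the $Z_j$ are disjoint copies of such exteriors, and each $Z_j\cap C_0$ is a disk in the boundary of both that misses the tip of $Z_j$.

A side $U$ is \emph{exceptional} if $S$ is a sphere and $W_U$ is a single point.
\end{definition}

The basic example of a wild self-similar feeler is a tapered tube around the arc of \cite[Example 1.2]{foxartin}, placed so that each stitch is half the size of the previous one.

\begin{theorem}\label{thm:main}
Let $S\subseteq\R^3$ be a closed connected surface whose set of wild points is totally disconnected. The following are equivalent:
\begin{itemize}
\item[(i)] $S$ is an attractor for a homeomorphism of $\R^3$.
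\item[(ii)] $S$ is an attractor for a homeomorphism of $\R^3$ that fixes $S$ pointwise.
\item[(iii)] Each side of $S$ is self-similar or exceptional.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Among closed connected surfaces with a totally disconnected set of wild points, the following hold.
\begin{itemize}
\item[(i)] The sides of an attracting surface have finitely generated fundamental groups. The sides of an attracting sphere are simply connected.
\item[(ii)] Up to ambient homeomorphism there are only countably many attracting surfaces of positive genus.
\item[(iii)] For every $g\ge0$ and $n\ge2$ there is an attracting surface of genus $g$ with exactly $n$ wild points for which the bound of Theorem \ref{thm:finite} is an equality.
\end{itemize}
\end{corollary}

\begin{remark}
(1) Each component of a disconnected attracting surface is an attractor for a power of the homeomorphism. So the finiteness in Theorem \ref{thm:finite} holds without connectedness, and this contains the main theorem of \cite{sg-wild}. It excludes the spheres of Antoine and Alexander for the same reason.

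(2) Theorem \ref{thm:main} detects obstructions that $r$ does not. Thickening the arc of \cite[Example 1.1]{foxartin} gives a sphere with two wild points, finite $r$, and a side that is not simply connected. By Corollary \ref{cor}(i) it is not an attractor for any homeomorphism of $\R^3$.

(3) An attractor for a flow has a basis of manifold neighbourhoods with its own cohomology (see \cite[Section 2.1]{barge-sg}), so a surface of this kind has $r(S)=2g$. Hence the surfaces of positive genus in Corollary \ref{cor}(iii) are attractors for homeomorphisms but not for flows.

(4) The set $W$ itself need not be finite in general. Gillman \cite{gillman} constructed a sphere that is wild at every point and whose sides are open $3$--cells, and this is an attractor by Lemma \ref{lem:suff} below. We do not obtain a characterization when $W$ contains nondegenerate continua.
\end{remark}

Section \ref{sec:back} fixes notation and states the results we borrow. Theorem \ref{thm:finite} is proved in Section \ref{sec:count}. In Section \ref{sec:sinks} we deform an attracting homeomorphism into one for which the wild points are sinks. In Section \ref{sec:cut} we use it to cut off the wild points with disks and to identify the pieces. Section \ref{sec:proof} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}.

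\section{Caps and the number $\gamma(U)$}\label{sec:back}

Fix a side $U$ and put $C:=\bar U$. Neighbourhoods, interiors and frontiers of subsets of $C$ are taken in $C$. For $A\subseteq C$ we write $A^*:=A-W_U$. The set $X:=C^*$ is an orientable $3$--manifold with boundary $S-W_U$. It is irreducible, because a tame sphere in $U$ bounds a ball on the side that does not contain $S$. We fix a closed collar $\partial X\times[0,1]\subseteq X$, with $\partial X=\partial X\times\{0\}$, whose fibres have diameter tending to zero near $W_U$. Isotopies of $\partial X$ are extended to $X$ through the collar.

Submanifolds of $X$ are always tame, and are put in general position when necessary \cite{moise}. We use Dehn's lemma, the loop and sphere theorems and innermost disk arguments as in \cite{hempel}. We also need the following three results.

\begin{itemize}
\item[(T1)] (Waldhausen \cite[Lemma 5.3]{waldhausen}) Let $M$ be an orientable irreducible $3$--manifold and $F\subseteq\partial M$ a compact incompressible surface. Let $T$ be a compact, connected, two-sided, properly embedded incompressible surface with $\partial T$ in the interior of $F$. If $T$ is homotopic into $F$ relative to $\partial T$, then it is parallel to a subsurface of $F$.
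\item[(T2)] (Freedman and Freedman \cite{freedman}) Given a compact orientable irreducible $3$--manifold $M$ and an integer $b$, there is a number $n(M,b)$ with the following property. Among more than $n(M,b)$ disjoint, connected, two-sided, properly embedded incompressible surfaces with first Betti number less than $b$, none of them a disk or an annulus, two are parallel.
\item[(T3)] (Cantrell \cite{cantrell}) Both sides of a $2$--sphere in $\Sp^3$ that is locally flat except at one point are open $3$--cells.
\end{itemize}

If $U$ is exceptional, pushing $S-W_U$ into the collar produces a sphere as in (T3) that bounds a copy of $C$. Thus \emph{an exceptional side is an open $3$--cell.}

A \emph{cap} with \emph{base} $D$, where $D\subseteq S$ is a closed disk, is a compact connected surface $T$ properly embedded in $X$ with $\partial T=\partial D$. One of the two complementary domains of the closed surface $T\cup D$ misses $S$. Its closure is the \emph{region} of $T$. This is a subset of $C$ with frontier $T$ whose interior contains the interior of $D$, and it is small if $T\cup D$ is small. We say that $T$ is a cap \emph{at} $p$ if $D\cap W_U=\{p\}$.

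A \emph{core} is a compact connected $3$--manifold in $U$ with connected boundary. Every closed connected surface in $U$ bounds a core. Let $\gamma(U)$ be the least $k$ such that every compact subset of $U$ lies in the interior of a core whose boundary has genus at most $k$, or $\infty$ if there is no such $k$.

\begin{lemma}\label{lem:gamma}
$\gamma(U)\ge g$ and $\gamma(U)+\gamma(V)\le r(S)$.
\end{lemma}

\begin{proof}
Let $K_U\subseteq U$ and $K_V\subseteq V$ be compact and connected. If they are large, $\Sp^3-(K_U\cup K_V)$ retracts onto $S$. By Alexander duality its second homology with $\Z_2$ coefficients is $\Z_2$, generated by any closed surface that separates $K_U$ from $K_V$. So the boundary of a core containing $K_U$ in its interior maps to $S$ with odd degree, and its genus is at least $g$.

Next let $N$ be a connected polyhedral manifold neighbourhood of $S$ in $\R^3$ that misses $K_U\cup K_V$ and has $\rk H_1(N;\Z_2)\le r(S)$. This rank is the sum of the genera of the components of $\partial N$. The closures of the components of $\Sp^3-N$ containing $K_U$ and $K_V$ are cores of $U$ and $V$. Letting $K_U$ and $K_V$ grow gives the second inequality.
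\end{proof}

\begin{lemma}\label{lem:retract}
Let $B\subseteq S-W_U$ be compact and let $\delta>0$. There are an open neighbourhood $O$ of $S$, a retraction $\rho:O\to S$ that moves points less than $\delta$, and $\varepsilon>0$ such that $\rho^{-1}(B)=B\times[0,\varepsilon)$ and $\rho$ is the projection on this set.
\end{lemma}

\begin{proof}
Let $B'\subseteq S-W_U$ be a compact neighbourhood of $B$ in $S$. Since $S$ is an ANR, the projection $S\cup(B'\times[0,1])\to S$ extends to a neighbourhood. Restrict the extension to an open neighbourhood $O'$ of $S$ so small that it moves points less than $\delta$ and the preimage of $B$ lies in $B'\times[0,1)$. Choose $\varepsilon$ with $B'\times[0,\varepsilon]\subseteq O'$ and put $O:=O'-(B'\times[\varepsilon,1])$.
\end{proof}

\section{Counting wild points}\label{sec:count}

Call a closed disk $D\subseteq S$ with $\partial D\cap W_U=\emptyset$ \emph{essential} if it has a neighbourhood $O$ such that $\partial D$ is not nullhomotopic in $O^*$. The second half of the next proof is a simple case of Burgess's spanning criterion for tameness \cite{burgess65}.

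\begin{lemma}\label{lem:essential}
If $\partial D\cap W_U=\emptyset$ and $D\cap W_U$ is nonempty and totally disconnected, then $D$ is essential.
\end{lemma}

\begin{proof}
Suppose not. The set $D\cap W_U$ can be covered by the interiors of finitely many disjoint, arbitrarily small disks $D_1,\dots,D_n$ in the interior of $D$ \cite[Chapter 13]{moise}. Let $D^+$ be a disk slightly larger than $D$ containing no further points of $W_U$. Apply Lemma \ref{lem:retract} to the planar surface $B$ obtained from $D^+$ by removing the interiors of the $D_j$.

The manifold $\rho^{-1}(D^+)^*$ is the union of $B\times[0,\varepsilon)$ and the sets $\rho^{-1}(D_j)^*$, glued along annuli. The group $\pi_1(B)$ is free on loops $c_j$ around the $D_j$, and $\partial D$ represents $c_1\cdots c_n$. By van Kampen's theorem, $\pi_1(\rho^{-1}(D^+)^*)$ is the free product of the groups $\pi_1(\rho^{-1}(D_j)^*)$, with $c_j$ in the $j$th factor. The product $c_1\cdots c_n$ is trivial by assumption, so every $c_j$ is trivial in its factor. By Dehn's lemma, $D_j$ is the base of a cap that is a disk and lies within $\delta$ of $D_j$.

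Repeat this with finer and finer covers and smaller and smaller $\delta$. For each $k\ge1$ we get a finite family of disk caps whose regions are disjoint, have diameter less than $1/k$, cover $D\cap W_U$, and lie in the interiors of the regions of the previous family. Removing from one region the interiors of those of the next family leaves a compact submanifold of $X$ bounded by a sphere, which is a ball.

Perform the same construction in $S\times[0,1]$, with the same bases $D'$ and, at step $k$, the caps $(\partial D'\times[0,1/k])\cup(D'\times\{1/k\})$. Extend the identity of $S$ first to homeomorphisms between corresponding caps and then, by coning, between corresponding balls. The diameters of the regions tend to zero in both spaces. So we obtain a homeomorphism between neighbourhoods of $D\cap W_U$ in $C$ and in $S\times[0,1]$. Then $C$ is a manifold at the points of $D\cap W_U$, a contradiction.
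\end{proof}

\begin{proposition}\label{prop:count}
Suppose $\gamma(U)<\infty$. Let $D_1,\dots,D_m$ be disjoint essential disks, where $m\ge1$ and either $g\ge1$ or $m\ge2$. Then there are caps $T_i$ with base $D_i$, lying arbitrarily close to $D_i$, such that
\[
\genus T_i\ge1\quad\text{and}\quad g+\sum_{i=1}^m\genus T_i\le\gamma(U).
\]
\end{proposition}

\begin{proof}
Let $S_0$ be the closure of $S-\bigcup D_i$. By hypothesis it is not a disk. Apply Lemma \ref{lem:retract} to annular neighbourhoods of the curves $\partial D_i$. Put
\[
O_0:=\rho^{-1}(S_0),\qquad O_i:=\rho^{-1}(D_i),\qquad A_i:=\partial D_i\times[0,\varepsilon).
\]
Take $\delta$ so small that $\partial D_i$ is not nullhomotopic in $O_i^*$. It is not nullhomotopic in $O_0$ either, since $O_0$ retracts onto $S_0$.

Let $\Sigma$, of genus at most $\gamma(U)$, bound a core that contains $C-O$ in its interior. A fibre of $A_1$ runs from $S$ into this core, so $\rho|_\Sigma$ has odd degree. Compress $\Sigma$ along the curves of $\Sigma\cap A_i$ that bound disks in $A_i$, innermost first, and keep a component $\Sigma'$ on which $\rho$ has odd degree. Then $\Sigma'$ has genus at most $\gamma(U)$ and meets each $A_i$ in an odd number of curves, all parallel to $\partial D_i$. These curves cut $\Sigma'$ into pieces. By the previous paragraph no piece is a disk, so every piece has $\chi\le0$.

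Some piece in $O_0$ maps to $S_0$ with odd degree, and therefore surjects on $H_1(\,\cdot\,;\Z_2)$. Both surfaces have nonempty boundary, so
\[
\chi(\Sigma'\cap O_0)\le\chi(S_0)=2-2g-m.
\]

For $i\ge1$, order the curves of $\Sigma'\cap A_i$ by their height. Add to $\Sigma'\cap O_i$ the subannuli of $A_i$ that join $\partial D_i$ to the first curve, the second curve to the third, the fourth to the fifth, and so on. The component $T_i$ containing $\partial D_i$ is a cap in $O_i^*$ with base $D_i$. It is not a disk, and $\chi(T_i)\ge\chi(\Sigma'\cap O_i)$ because the pieces left out have $\chi\le 0$. Therefore
\[
2-2\gamma(U)\le\chi(\Sigma')\le(2-2g-m)+\sum_{i=1}^m(1-2\genus T_i),
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $I_U$ be the set of points of $W_U$ that have a totally disconnected neighbourhood in $W_U$, and define $I_V$ likewise, so that $I\subseteq I_U\cup I_V$. Any $m$ points of $I_U$ lie in disjoint disks to which Lemma \ref{lem:essential} applies. Proposition \ref{prop:count} and Lemma \ref{lem:gamma} then give $\#I_U\le\gamma(U)-g$ if $g\ge1$, and $\#I_U\le\max\{1,\gamma(U)\}$ if $g=0$. Add the same bounds for $V$ and use $\gamma(U)+\gamma(V)\le r(S)$.
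\end{proof}

\section{Turning the wild points into sinks}\label{sec:sinks}

In this section and the next, $S$ is an attractor for a homeomorphism $f$ of $\R^3$, the set $W_U=\{p_1,\dots,p_m\}$ is finite and nonempty, and $U$ is not exceptional. Replacing $f$ by a power, we assume that it preserves orientation, leaves $C$ invariant and fixes every $p_j$. Our goal is the following.

\begin{proposition}\label{prop:sinks}
There are an orientation preserving homeomorphism $h$ of $C$ and caps at the $p_j$, with disjoint regions $R_j$, such that $h(R_j)\subseteq\Int R_j$ and $\bigcap_{n\ge0}h^n(R_j)=\{p_j\}$ for every $j$.
\end{proposition}

The iterates under $f$ of a small region at $p_j$ approach $S$, but they may spread all over it. In Stage 1 we build neighbourhoods of $S$ whose fundamental groups we can control. In Stage 2 we show that, at the level of these groups, the iterates do converge to $p_j$. In Stage 3 we realize this convergence by isotopies.

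\subsection{Stage 1: standard neighbourhoods}

Proposition \ref{prop:count}, applied to small disks around the $p_j$, gives arbitrarily small caps at $p_j$ of bounded genus. Let $\lambda_j$ be the least genus for which there are arbitrarily small caps at $p_j$. By Lemma \ref{lem:essential}, $\lambda_j\ge1$. Fix disjoint neighbourhoods of the $p_j$ in which every cap at $p_j$ has genus at least $\lambda_j$. A cap at $p_j$ of genus $\lambda_j$ whose region lies in this neighbourhood is \emph{minimal}, and so is its region.

Take minimal caps at all the $p_j$, with bases $D_j$ and regions $R_j$, and let $S_0$ be the closure of $S-\bigcup D_j$. We may assume that for small $\varepsilon$ the caps meet $\partial X\times[0,\varepsilon]$ in the annuli $\partial D_j\times[0,\varepsilon]$. We call
\[
N=(S_0\times[0,\varepsilon])\cup R_1\cup\dots\cup R_m
\]
a \emph{standard neighbourhood}. Standard neighbourhoods form a neighbourhood basis of $S$, and their frontiers are connected surfaces of genus $g+\sum\lambda_j$. Together with Proposition \ref{prop:count}, this gives
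\begin{equation}\label{eq:TR}
\gamma(U)=g+\lambda_1+\dots+\lambda_m .
\end{equation}

Choose a compact connected set $K^0\subseteq U$ such that every core containing it has boundary of genus at least $\gamma(U)$. Fix a standard neighbourhood $N^0$ disjoint from $K^0$, with regions $R_j^0$ and bases $D_j^0$, and put $G:=\pi_1((N^0)^*)$. We record three facts.

\begin{itemize}
\item[(F1)] The manifold $(N^0)^*$ is irreducible. If $N\subseteq\Int N^0$ is the closure of the complement of a core whose boundary has genus $\gamma(U)$, then $\pi_1(N^*)\to G$ is injective.
\end{itemize}
A sphere in $N^0\cap U$ that bounds no ball there would bound a core containing $K^0$, whereas $\gamma(U)\ge1$. If the frontier of $N$ could be compressed in $(N^0)^*$, one of the resulting components would separate $K^0$ from $S$ and have genus less than $\gamma(U)$. So this frontier is incompressible, and (F1) follows.

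\begin{itemize}
\item[(F2)] $G=\pi_1((R_j^0)^*)*_{\langle c_j\rangle}H_j$, where $c_j$ is the class of $\partial D_j^0$, which has infinite order, and $H_j$ is the fundamental group of the closure of $N^0-R_j^0$ with $W_U$ removed.
\item[(F3)] Every minimal cap in $\Int R_j^0$ is incompressible in $(N^0)^*$.
\end{itemize}
Compressing a minimal cap inside $R_j^0$ would give a cap of smaller genus. So the minimal caps in $R_j^0$, including its frontier, are incompressible in $(R_j^0)^*$. Since $\lambda_j\ge1$, the curve $\partial D_j^0$ has infinite order in $\pi_1((R^0_j)^*)$. It also has infinite order in $\pi_1(S_0)$, because $S_0$ is not a disk. Van Kampen's theorem now gives (F2), and (F3) follows.

Fix $j$ and a base point on $\partial D_j^0$. Let $\Omega\subseteq N^0$ be a neighbourhood of $p_j$ with $\Omega^*$ path connected. Choose $x\in S-\{p_j\}$ very close to $p_j$ and join it to the base point by a path in $D_j^0-\{p_j\}$. We denote by $[\Omega]_j\subseteq G$ the image of $\pi_1(\Omega^*,x)$. A change in these choices conjugates this group by a power of $c_j$, which belongs to it, so $[\Omega]_j$ is well defined. It is unchanged by isotopies with compact support in $(\Int N^0)^*$.

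\begin{lemma}\label{lem:meet}
Let $N\subseteq\Int N^0$ be a standard neighbourhood with regions $R_i\subseteq\Int R_i^0$. Then $[N]_j\cap[R_j^0]_j=[R_j]_j$.
\end{lemma}

\begin{proof}
The closure of $N-R_j$ can be slid along the collar into the closure of $N^0-R_j^0$. So $[N]_j$ is generated by the subgroup $[R_j]_j$ of the first factor in (F2) and by a subgroup of $H_j$. Both subgroups contain $\langle c_j\rangle$. By the normal form theorem for amalgamated products, the group they generate meets the first factor exactly in $[R_j]_j$.
\end{proof}

\subsection{Stage 2: convergence of subgroups}

Since $S$ is an attractor and $f$ fixes the $p_j$, there is a standard neighbourhood $N'$, with regions $R_j'\subseteq\Int R_j^0$, such that $N'$ is attracted by $S$ and
\[
f^n(N')\subseteq\Int N^0\ \text{ for all }n\ge0,\qquad f(R_j')\subseteq R_j^0\ \text{ for all } j .
\]
For the same reasons there are minimal caps $T_j$, with regions $R_j\subseteq\Int R_j'$, such that $f^n(R_j)\subseteq N'$ for all $n\ge0$.

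By \eqref{eq:TR} and (F1), the fundamental group of $f^n(N')^*$ injects into $G$ for every $n\ge0$. This has two consequences. First, $f^n(T_j)$ is incompressible in $(N^0)^*$, because $T_j$ is incompressible in $(N')^*$. Second, for neighbourhoods $\Omega_1,\Omega_2\subseteq N'$ of $p_j$ as above,
\begin{equation}\label{eq:nat}
[\Omega_1]_j\subseteq[\Omega_2]_j\ \Longrightarrow\ [f^n(\Omega_1)]_j\subseteq[f^n(\Omega_2)]_j .
\end{equation}

\begin{lemma}\label{lem:deep}
For every minimal region $\hat R\subseteq R_j^0$ at $p_j$ we have $[f^n(R_j)]_j\subseteq[\hat R]_j$ for all large $n$.
\end{lemma}

\begin{proof}
We first prove by induction that $[f^n(R_j)]_j\subseteq[R_j']_j$ for all $n\ge0$. This is clear for $n=0$. If it holds for $n$, then \eqref{eq:nat} gives
\[
[f^{n+1}(R_j)]_j\subseteq[f(R_j')]_j\subseteq[R_j^0]_j .
\]
Also $f^{n+1}(R_j)\subseteq N'$. Lemma \ref{lem:meet}, applied to $N'$, completes the induction.

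Now take a standard neighbourhood $N$ as in Lemma \ref{lem:meet} whose region at $p_j$ lies in $\hat R$. For large $n$ we have $f^n(R_j)\subseteq N$, and so $[f^n(R_j)]_j\subseteq[N]_j\cap[R_j^0]_j\subseteq[\hat R]_j$.
\end{proof}

\subsection{Stage 3: from subgroups to isotopies}

\begin{lemma}\label{lem:push}
Let $M$ be $(N^0)^*$, or the closure of a component of the complement in $(N^0)^*$ of finitely many disjoint incompressible caps. Let $T$ and $\hat T$ be caps at $p_j$ that are incompressible in $(N^0)^*$ and whose regions satisfy $R^*,\hat R^*\subseteq\Int M$. If $[R]_j\subseteq[\hat R]_j$, then an isotopy with compact support in $\Int M$ carries $R$ into $\Int\hat R$.
\end{lemma}

\begin{proof}
The manifold $M$ is irreducible and $\pi_1(M)$ injects into $G$. After an isotopy along the collar, the base of $T$ is a small disk around $p_j$ in the interior of the base of $\hat T$. For $x\in\partial T$ the hypothesis then gives $\pi_1(T,x)\subseteq\pi_1(\hat R^*,x)$ inside $\pi_1(M,x)$.

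Keeping $\partial T$ fixed, isotope $T$ so that $T\cap\hat T$ has as few curves as possible. None of these curves bounds a disk in either surface. Suppose that there is at least one, and call \emph{pieces} the surfaces into which they cut $T$.

In the universal cover of $M$, the lifts of $\hat T$ are the edges of a tree whose vertices are the complementary components. Fix a lift of $x$, let $v$ be the vertex containing it and let $\tilde T$ be the lift of $T$ through it. The group $\pi_1(T,x)$ fixes $v$. Each lift in $\tilde T$ of a piece therefore lies in a vertex whose distance to $v$ depends only on the piece. Choose a piece $T_0$ for which this distance is largest. The distance is positive, so $T_0$ does not contain $\partial T$. The neighbouring pieces lie closer to $v$, so the whole boundary of a lift of $T_0$ lies in a single lift of $\hat T$.

Let $M_0$ be the component of $M$ cut along $\hat T$ that contains $T_0$. We have shown that $T_0$ lifts to the cover of $M_0$ corresponding to $\pi_1(\hat T)$, with its boundary in the compact lift of $\hat T$. This cover is aspherical, so it deformation retracts onto that lift. By (T1), $T_0$ is parallel to a subsurface of $\hat T$. Pushing $T$ across the parallelism reduces the number of curves, a contradiction.

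Thus $T$ misses $\hat T$. It follows that $T$, and with it $R$, lies in $\Int\hat R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sinks}]
By Lemma \ref{lem:deep} there is $n\ge 1$ such that $[f^n(R_j)]_j\subseteq[R_j]_j$ for all $j$. Apply Lemma \ref{lem:push} for $j=1,\dots,m$ in turn, each time in the part of $(N^0)^*$ outside the regions that have already been moved. We get a homeomorphism $\psi$, isotopic to the identity with compact support in $(\Int N^0)^*$, such that $\varphi:=\psi f^n$ satisfies $\varphi(R_j)\subseteq\Int R_j$ for all $j$.

Both $\varphi^k(R_j)$ and $f^{kn}(R_j)$ lie in $N'$ for all $k\ge0$. So \eqref{eq:nat} and induction give
\begin{equation}\label{eq:same}
[\varphi^k(R_j)]_j=[f^{kn}(R_j)]_j\qquad(k\ge0).
\end{equation}

The intersection $\Lambda_j:=\bigcap_k\varphi^k(R_j)$ may be larger than $\{p_j\}$, and we correct this by a conjugation. Fix $j$ and write $R^{(k)}:=\varphi^k(R_j)$. These are minimal regions. We construct integers $0=k_0<k_1<\cdots$ and homeomorphisms $\Theta_0=\mathrm{id},\Theta_1,\dots$ of $C$, each supported in a compact subset of $(\Int R_j)^*$, such that
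\[
\Theta_{i+1}=\Theta_i\ \text{ outside } R^{(k_i)},\qquad \operatorname{diam}\Theta_{i+1}(R^{(k_{i+1})})<\frac1{i+1}.
\]
Given $\Theta_i$, choose a minimal region $\hat R\subseteq\Int R^{(k_i)}$ at $p_j$ so small that $\operatorname{diam}\Theta_i(\hat R)<1/(i+1)$. By \eqref{eq:same} and Lemma \ref{lem:deep} there is $k_{i+1}>k_i$ with $[R^{(k_{i+1})}]_j\subseteq[\hat R]_j$. By (F3) we may apply Lemma \ref{lem:push} with $M=(R^{(k_i)})^*$. It provides a homeomorphism $\eta$, compactly supported in $\Int M$, that carries $R^{(k_{i+1})}$ into $\hat R$. Put $\Theta_{i+1}:=\Theta_i\eta$.

The $\Theta_i$ are eventually constant near each point outside $\Lambda_j$, and the sets $\Theta_i(R^{(k_i)})$ shrink to $p_j$. So the limit is a homeomorphism from $C-\Lambda_j$ onto $C-\{p_j\}$ that is the identity outside $R_j$. Doing this for every $j$ gives a homeomorphism
\[
\Theta:C-\textstyle\bigcup_j\Lambda_j\longrightarrow X .
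\]
Its domain is invariant under $\varphi$, so $h:=\Theta\varphi\Theta^{-1}$ is a homeomorphism of $X$. The sets $h^k(R_j^*)=\Theta(R^{(k)}-\Lambda_j)$ are nested punctured neighbourhoods of $p_j$ that shrink to $p_j$. Hence $h$ extends to a homeomorphism of $C$ with the required properties.
\end{proof}

\section{Cutting off the feelers}\label{sec:cut}

We keep the assumptions of Section \ref{sec:sinks}, and take $h$ and the $R_j$ from Proposition \ref{prop:sinks}. The next argument relies on $h$ being defined on all of $C$, and not only near $S$.

\begin{proposition}\label{prop:disk}
For each $j$ there is a cap at $p_j$ that is a disk.
\end{proposition}

\begin{proof}
Let $T$ be the frontier of $R_j$ and $\lambda$ its genus. By Dehn's lemma it suffices to show that $\partial T$ is nullhomotopic in $X$. Suppose that it is not.

Let $K$ be the compact manifold $C-\bigcup_i\Int R_i$ and take $L>n(K,2\lambda+1)$, in the notation of (T2). The caps $h^n(T)$ shrink to $p_j$. So we can choose $L$ of them, $F_1,\dots,F_L$, such that for each $i<L$ the caps $F_{i+1},\dots,F_L$ lie in a round ball about $p_j$ that misses $F_1,\dots,F_i$. For large $n$ they are all properly embedded in $K_n:=h^n(K)$, which is homeomorphic to $K$.

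If one of these surfaces is compressible in $K_n$, there is a compressing disk for one of them whose interior misses all of them. Compress along it and discard any closed component. No disk is produced, since the boundary curves are essential in $X$, and the total genus drops. After finitely many steps we have disjoint incompressible surfaces $F_1',\dots,F_L'$ in $K_n$, with $\partial F_i'=\partial F_i$ and genus between $1$ and $\lambda$. Each $F_i'$ is the union of a subsurface of $F_i$ and some disjoint disks. Hence every loop in $F_i'$ is homotopic in $F_i'$ to a loop in $F_i$.

By (T2), two of these surfaces, $F_i'$ and $F_k'$ with $i<k$, are parallel. Take simple closed curves $a,b\subseteq F_i'$ that cross exactly once, and let $a',b'\subseteq F_k'$ be their parallel copies. The usual identity for the Seifert form of a surface in $\Sp^3$ gives
\[
\lk(a,b')-\lk(a',b)=\pm1 .
\]
On the other hand, we can homotope $a,b$ within $F_i'$ into $F_i$, and $a',b'$ within $F_k'$ into $F_k$, without changing these linking numbers. Since $F_k$ lies in a ball that misses $F_i$, both numbers vanish. This is a contradiction.
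\end{proof}

By innermost disk surgery, the disks $E_j$ given by Proposition \ref{prop:disk} may be taken disjoint, with disjoint bases. Their regions $Z_j$ are then disjoint, and the closure $C_0$ of $C-\bigcup Z_j$ is a compact $3$--manifold. Each $Z_j$ is the closure of an exceptional side of a sphere.

The curves $\partial E_j$ and $h(\partial E_j)$ are isotopic in $\partial X$, and $X$ is irreducible. So an isotopy with compact support in $X$ carries $h(E_j)$ to $E_j$. It does not move points near $p_j$. Composing $h$ with it, we get an orientation preserving homeomorphism of $Z_j$ for which $p_j$ is a sink. The next proposition therefore shows that $U$ is self-similar.

\begin{proposition}\label{prop:model}
Let $Z$ be the closure of an exceptional side of a sphere, with wild point $p$. If $p$ is a sink for an orientation preserving homeomorphism $h$ of $Z$, then $Z$ is homeomorphic to the exterior of a self-similar feeler, with $p$ corresponding to the tip.
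\end{proposition}

\begin{proof}
Write $\partial Z$ for the sphere. After replacing $h$ by a power, there is a disk $D\subseteq\partial Z$ around $p$ that is attracted by $p$ and is mapped into its own interior. We can then identify $D-\{p\}$ with $\partial\D^2\times[0,\infty)$ so that $h$ becomes the shift $(z,s)\mapsto(z,s+1)$. Extend this to an identification of the plane $\partial Z-\{p\}$ with the boundary of $Q^+:=\D^2\times[-1,\infty)$, and glue $Q^+$ to $Z-\{p\}$ along it.

Since $Q^+$ is a closed half-space, the result is homeomorphic to $Z-\partial Z$, which is $\R^3$ by (T3). Its one point compactification $Y=Z\cup Q^+$ is a $3$--sphere, with $p$ as the added point. Extend $h$ to $Y$ by the shift on $\D^2\times[0,\infty)$ and by coning from $\D^2\times[-1,0]$ onto $\D^2\times[-1,1]$. Then $p$ is a sink in $Y$ that attracts the cell
\[
Q:=(\D^2\times[0,\infty))\cup\{p\}.
\]

A high backward iterate of a small tame ball around $p$ is a tame ball $B$ that is attracted by $p$ and contains $Q$ in its interior. Choose $L$ with $h^L(B)\subseteq\Int B$. The closed shell between $\partial B$ and $h^L(\partial B)$ is homeomorphic to $\Sp^2\times[0,1]$, and orientation preserving homeomorphisms of $\Sp^2$ are isotopic to the identity. So there is a homeomorphism of this shell onto $\{1/2\le|x|\le1\}$ that conjugates $h^L|_{\partial B}$ to $\mu$. By iteration it extends to a homeomorphism of $B$ onto the unit ball that conjugates $h^L$ to $\mu$. Since $B$ is tame, this extends further to a homeomorphism $\Phi:Y\to\Sp^3$.

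Put $e(z,s):=\Phi(z,Ls)$ for $z\in\D^2$ and $s\ge0$. Then $e(z,s+1)=\mu(e(z,s))$, and this relation extends $e$ to an embedding of $\D^2\times\R$. Its image covers a tame solid torus in $(\R^3-\{0\})/\mu\cong\Sp^2\times\Sp^1$. Lifting an outer collar of that solid torus extends $e$ equivariantly to $\R^2\times\R$. Thus $\Phi(Q)$ is a self-similar feeler. Its exterior is homeomorphic to $Z\cup(\D^2\times[-1,0])$. This is $Z$ with a ball attached along a disk that misses $p$, so it is homeomorphic to $Z$.
\end{proof}

\section{The proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proof}

It remains to construct the dynamics. The first case of the following lemma is the familiar construction for cellular sets \cite{garay}.

\begin{lemma}\label{lem:suff}
If $U$ is an open $3$--cell or is self-similar, then $S$ is an attractor for a homeomorphism of $C$ that fixes $S$ pointwise.
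\end{lemma}

\begin{proof}
Suppose first that there is a homeomorphism $\theta:\R^3\to U$. By uniform continuity on compact shells, there are radii $0<t_1<t_2<\cdots$ tending to infinity such that the images under $\theta$ of the radial segments from radius $t_n$ to radius $t_{n+1}$ have diameters tending uniformly to zero. Take a radial homeomorphism of $\R^3$ that sends radius $t_n$ to radius $t_{n+1}$ for each $n$, and conjugate it by $\theta$. Its displacement tends to zero near $S$, so it extends by the identity on $S$. It has $S$ as an attractor.

Now let $C=C_0\cup Z_1\cup\dots\cup Z_m$ be as in Definition \ref{def:feeler}, and let $P$ be the set of tips. Identify $Z_j$ with the exterior of a feeler $Q$ given by an embedding $e$. After an isotopy of $Z_j$ fixed near the tip, we may assume that $Z_j\cap C_0=e(\D^2\times\{0\})$.

Let $\sigma$ be the homeomorphism of $\R$ that is the identity outside $[-1,2]$ and maps $[-1,1]$ and $[1,2]$ affinely onto $[-1,0]$ and $[0,2]$. Let $\kappa$ be a homeomorphism of $\Sp^3$ that acts as $e(z,s)\mapsto e(z,\sigma(s))$ for $|z|\le1$, is damped to the identity over $1\le|z|\le2$, and is the identity elsewhere. Then $\kappa\mu$ agrees with $\mu$ near the tip and acts on $Q$ by
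\[
e(z,s)\longmapsto e(z,\,s+\min\{s,1\}).
\]
In particular it preserves $Z_j$ and fixes $Z_j\cap C_0$ pointwise. These maps, together with the identity of $C_0$, define a homeomorphism $h$ of $C$ for which every tip is a sink.

For $0\le t\le1$ define a homeomorphism $\alpha_t$ of $S$ by
\[
\alpha_t(e(z,s)):=e(z,\,s+t\min\{s,1\})\qquad(|z|=1,\ s\ge0)
\]
on each $S\cap Z_j$, and by the identity elsewhere. Thus $\alpha_0=\mathrm{id}$ and $\alpha_1=h|_S$. Form $C'$ by attaching $S\times[0,1]$ to $C$ along $S\times\{1\}$ and collapsing $\{p\}\times[0,1]$ to a point for each $p\in P$. The boundary of the manifold $C-P$ has a collar whose fibres shrink near $P$. So there is a homeomorphism $C'\to C$ that sends $(x,0)$ to $x$, and we may work in $C'$. Define
\[
F:=h\ \text{ on } C,\qquad F(x,t):=(\alpha_t(x),t^2)\ \text{ on } S\times[0,1].
\]
This is a homeomorphism of $C'$ that fixes $S\times\{0\}$ pointwise.

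Let $O$ be a compact neighbourhood of $P$ in $C$ that is attracted by $P$. The union of $O$ and the parts $\{t\le1/2\}$ and $\{s\ge1\}$ of the attached collar is a compact neighbourhood of $S\times\{0\}$. The first two sets are clearly attracted by $S\times\{0\}$. Given $\varepsilon>0$, the $n$th iterate of a point of the third set has either $t\le\varepsilon$ or $s\ge n\varepsilon$, because $t$ does not increase and $s$ grows by $t$ at each step. So this set is attracted too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii) $\Rightarrow$ (i) is trivial.

Assume (i), and let $U$ be a side that is not exceptional. By Theorem \ref{thm:finite}, $W_U$ is finite. If it is empty, $\bar U$ is a compact manifold and $U$ is self-similar by definition. Otherwise $U$ is self-similar by Propositions \ref{prop:sinks}, \ref{prop:disk} and \ref{prop:model}. This proves (iii).

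Assume (iii). An exceptional side is an open $3$--cell, so Lemma \ref{lem:suff} applies to both sides. The two homeomorphisms it provides fit together to give a homeomorphism $F$ of $\Sp^3$ that fixes $S$ pointwise and has $S$ as an attractor. The points $\infty$ and $F(\infty)$ lie in the same side. Composing $F$ with a homeomorphism compactly supported in that side, we may assume that $F(\infty)=\infty$. This does not change $F$ near $S$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Exceptional sides and the interiors of the $Z_j$ are open $3$--cells by (T3). For a self-similar side, van Kampen's theorem therefore gives $\pi_1(U)\cong\pi_1(C_0)$, which is finitely generated. If $S$ is a sphere, then $C_0$ is a ball.

(ii) There are countably many compact $3$--manifolds, and countably many tame solid tori in $\Sp^2\times\Sp^1$ up to isotopy. So the closures of self-similar sides fall into countably many homeomorphism types. When $g\ge1$ no side is exceptional, and $(\Sp^3,S)$ is obtained by gluing two such closures along their boundaries. An isotopy of either boundary that fixes the wild points of that side extends over the collar. Modulo such isotopies there are only countably many gluing maps. Finally, up to homeomorphisms of the pair, the position of $\infty$ is determined by the side that contains it.

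(iii) Let $Q$ be the Fox--Artin feeler described after Definition \ref{def:feeler}. Its exterior is not a manifold at the tip \cite[Section 3]{foxartin}. Arbitrarily small spheres about the tip meet $Q$ in three disks. Remove these disks and join two of the holes by a tube that runs along the feeler. This gives arbitrarily small caps of genus one at the tip.

Start with a tame surface of genus $g$ and insert copies of $Q$ in disjoint small balls. If $g\ge1$, insert $n$ copies on one side. If $g=0$, insert $n-1$ copies on one side and one copy on the other. The resulting surface $S$ has exactly $n$ wild points, and it is an attractor by Theorem \ref{thm:main}.

On a side with $k$ wild points, the caps of genus one and the collar give arbitrarily small neighbourhoods of $S$ whose frontier has genus $g+k$. On an exceptional side, which is an open $3$--cell, the frontier can be taken to be a sphere. Hence $r(S)\le2g+n$ if $g\ge1$. For $g=0$ we get $r(S)=0$ if $n=2$ and $r(S)\le n-1$ if $n\ge3$. In every case the bound of Theorem \ref{thm:finite} is attained.
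\end{proof}

\end{document}
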